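# Measuring Direct Information Transfer in the Presence of Hidden Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transfer entropy can be corrected for a common input only if that input has been recorded. For finite-state systems that jump in continuous time, we derive a measure that needs no such record. The *irreducible transfer entropy* is fixed by the statistics of source and target alone. It is the greatest lower bound on the direct transfer between them, over all hidden environments that can explain the data, and recording further variables does not improve it. It is positive exactly when the source changes the product of the target's rates around some cycle. Every other coupling can be imitated perfectly by hidden variables. A test based on sampled time series detects irreducible transfer at the optimal rate, up to logarithms, however large the hidden network.

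---

Two recorded signals are almost always part of a larger system. If one helps to predict the other, it may act on it directly, it may act through an unrecorded intermediary, or both may follow an unrecorded driver. This paper determines how much direct influence can be established from the two signals when the rest of the system is unknown.

The standard measure of directed dependence is Schreiber's transfer entropy [1]. It discounts the history of the target, and it discounts a common input if one conditions on that input. Unrecorded variables can make it positive without any coupling, or make it vanish despite a coupling [2]. Measures based on interventions [3] quantify direct influence, but they require experiments or knowledge of the confounding variables.

Our aim is to remove the need for conditioning. For a general class of jump processes, we find the full range of values of the direct transfer that are compatible with the observed statistics. The lower end of this range is the new measure. No assumption is made about the number of hidden variables, their rates, or feedback from the observed pair.

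Several approaches to hidden variables exist. Methods based on conditional independence return the graphs that share the observed independences [4]. Others assume a specific form of the dynamics [5] or known equations of motion [6]. Closest to the present work are the algorithms of Gaitonde, Moitra and Mossel, which recover the undirected graph of an equilibrium spin system from short bursts of activity. One of them tolerates hidden spins but requires all update attempts to be visible [7]. The other uses only the flips of an Ising model [8]. We borrow two of their ideas: the probability of a burst is a product of rates, and bursts can be combined into a square. Short waiting times are used similarly in thermodynamic inference [9]. To our knowledge, the sharp bound and the complete description of the undetectable couplings given below are new.

Let us first fix the class of systems. The target $I$ and the source $J$ have $n_I,n_J\ge2$ states, and we write $x=(i,j)$. Each has a set of allowed transitions through which any of its states can be reached from any other. The target has $n_E$ such transitions. Everything else is collected in a hidden variable $Z$ with an arbitrary finite number of states. The full state $y=(x,z)$ follows an irreducible continuous-time Markov chain with generator $L$ and stationary distribution $p$. Only one of $I$, $J$, $Z$ changes at a time, as in continuous-time Bayesian networks and multipartite thermodynamic models [10].

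A target transition $e=(i\to i')$ has rate $r_z(e|j)>0$, and a source transition $f=(j\to j')$ has rate $r_z(f|i)>0$. We denote the array of all these rates by $r_z$. The rates of $Z$ may depend on $y$ in any way. There is a *direct coupling* from $J$ to $I$ if some $r_z(e|j)$ depends on $j$.

Some assumption like asynchrony is unavoidable. For a Markov chain in discrete time, the hidden variable $\tilde z_n=y_{n+1}$ evolves autonomously and dictates $x_{n+1}$. Any data can then be explained without coupling.

Let $K(q\|q')=\sum q\log(q/q')$ be the Kullback entropy, with natural logarithms. The transfer entropy with histories of length one, conditioned on $Z$ and taken per unit time in the limit of fast sampling [11], is

$$T_{J\to I|Z}=\sum_{e,z}\nu(e,z)\,K\big(p(\cdot|e,z)\,\big\|\,p(\cdot|i,z)\big).\tag{1}$$

Here $i$ is the initial state of $e$, and $\nu(e,z)=\sum_jp(i,j,z)\,r_z(e|j)$ is the frequency of the jump $e$ in environment $z$. The distribution of the source at such a jump is $p(j|e,z)=p(i,j,z)\,r_z(e|j)/\nu(e,z)$. Thus Eq. (1) adds up what the jumps of the target reveal about the source.

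This quantity is small whenever $Z$ closely tracks $J$, however strong the coupling. In the spirit of Ref. [3], we therefore give the source the uniform distribution $u$, and we weight the transitions of the target equally. With $q_e(j)=r(e|j)/\sum_{j'}r(e|j')$ and $\nu(z)=\sum_e\nu(e,z)$, the *direct transfer entropy* is

$$D=\sum_z\nu(z)\,\tau(r_z),\qquad \tau(r)=\frac1{n_E}\sum_eK(q_e\|u).\tag{2}$$

It vanishes if and only if there is no direct coupling. For a two-state target, $\tau$ is exactly the transfer entropy per jump in an experiment that holds $z$ fixed and redraws the source at every time step. We write $A=\sum_z\nu(z)$ for the mean jump frequency of the target.

For a walk $\gamma=(x^0,\dots,x^m)$ along allowed transitions of the pair, let $W(\gamma)$ be the product of the rates along it. The weights of closed walks are unchanged by the gauge transformations familiar from network thermodynamics [12],

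$$r^g(x\to x')=r(x\to x')\,e^{g(x')-g(x)},\tag{3}$$

where $g$ is any real function. We define the *irreducible transfer entropy* by

$$D^*=\sum_z\nu(z)\,\tau^*(r_z),\qquad\tau^*(r)=\inf_g\tau(r^g).\tag{4}$$

Our main result consists of three statements.

**(A)** *Although Eq. (4) refers to the hidden variable, $D^*$ is determined by the law of the trajectories of $I$ and $J$ alone.*

**(B)** *Every system that reproduces this law has $D^*\le D<A\log n_J$, and every value strictly between these limits occurs. This remains true if the law of any further variables of the original system, or all of them, must be reproduced too.*

**(C)** *$D^*=0$ if and only if, for every $z$, the product of the target's rates around each of its cycles is independent of $j$. In that case a system without any direct coupling from $J$ to $I$ reproduces the law exactly.*

To prove (A), consider the probability of finding the pair in the successive states of a walk $\gamma$ at times $0,\,t_1,\,t_1+t_2,\dots$. It equals $p\,\Pi_0e^{t_1L}\Pi_1\cdots e^{t_mL}\Pi_m\mathbf 1$, where $\Pi_k$ projects onto $x=x^k$. Differentiate once with respect to each $t_k$ at zero. Since $Z$ never jumps together with the pair, $\Pi_{k-1}L\Pi_k$ leaves $z$ unchanged. The result is

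$$B(\gamma)=p\,\Pi_0L\Pi_1\cdots L\Pi_m\mathbf 1=\sum_zp(x^0,z)\,W_z(\gamma).\tag{5}$$

These *burst weights* are therefore observable.

Next, choose a base state in a strongly connected graph. For each state $x$, choose shortest paths $\gamma_x^+$ from the base to $x$ and $\gamma_x^-$ back. Let $\ell$ be any function on the edges, extended additively to walks, and put $g(x)=-\ell(\gamma_x^+)$. For every edge $x\to x'$,

$$\ell(x\to x')+g(x')-g(x)=\ell\big(\gamma_x^+\,(x\to x')\,\gamma_{x'}^-\big)-\ell\big(\gamma_{x'}^+\gamma_{x'}^-\big).\tag{6}$$

Take $\ell=\log r$ on the graph of the pair. Then Eq. (6) expresses one gauge transform of $r$ through the weights of finitely many closed walks $\gamma_1,\gamma_2,\dots$ at the base. Hence $\tau^*(r)$ is a function of these weights.

Now fix a target transition $e$ and a source state $j$, and take $(i,j)$ as the base. Concatenate the $\gamma_k$ any number of times and append $e$. By Eq. (5), the burst weights of these walks are all the moments of the measure that puts mass $p(i,j,z)\,r_z(e|j)$ at the point $(W_z(\gamma_1),W_z(\gamma_2),\dots)$. Two finitely supported measures with the same moments coincide. The observed law therefore determines

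$$\sum_zp(i,j,z)\,r_z(e|j)\,\tau^*(r_z).$$

Summing over $e$ and $j$ proves (A).

The inequalities in (B) follow, since $\tau^*\le\tau<\log n_J$ in every system and $A$ is observable. For sharpness we show that a hidden variable can implement any gauge transformation without leaving a trace. Let a function $g_z(x)$ be given for each $z$. Introduce a new variable $w=(w_I,w_J)$ with the same states as the pair, and set

$$h_w(x)=(\epsilon+1[i=w_I])\,(\epsilon+1[j=w_J]).$$

The matrix $h_w(x)$ tends to the identity as $\epsilon\to0$. For small $\epsilon>0$ we can therefore write $e^{-g_z(x)}=\sum_wb_z(w)h_w(x)$ with all $b_z(w)>0$. Then

$$\rho(w|y)=b_z(w)\,h_w(x)\,e^{g_z(x)}$$

is a strictly positive probability distribution in $w$. Define an enlarged generator $\tilde L$ by the rates

$$\begin{aligned}(y,w)\to(y',w):&\quad L(y,y')\,\frac{\rho(w|y')}{\rho(w|y)},\\ (y,w)\to(y,w'):&\quad\sigma(w'|y)=\sum_{y'\ne y}L(y,y')\,\rho(w'|y').\end{aligned}\tag{7}$$

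This is again an irreducible system of our class, with hidden variable $(z,w)$. We claim that

$$\sum_{w_0}\rho(w_0|y)\,\tilde L\big((y,w_0),(y',w)\big)=L(y,y')\,\rho(w|y').\tag{8}$$

For $y'\ne y$ this is immediate. For $y'=y$, abbreviate $\rho=\rho(w|y)$ and $\sigma=\sigma(w|y)$, and let $\lambda=-L(y,y)=\sum_{w'}\sigma(w'|y)$. The terms with $w_0\ne w$ give $(1-\rho)\sigma$. The diagonal term gives $-\sigma-\rho(\lambda-\sigma)$. Their sum is $-\lambda\rho$, as required.

Equation (8) is an intertwining relation of the kind studied by Rogers and Pitman [13]. It reads $Q\tilde L=LQ$, where $Q(y;y',w)=1[y=y']\,\rho(w|y)$. Hence $pQ$ is stationary and $Qe^{t\tilde L}=e^{tL}Q$. Moreover, $Q$ intertwines the projections onto given values of $y$, and $Q\mathbf 1=\mathbf 1$. Moving $Q$ from left to right through any multi-time probability shows that *the whole original process $y$ has the same law in the enlarged system*.

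The new target rates are $r_z^{g_z}(e|j)$ multiplied by $(\epsilon+1[i'=w_I])/(\epsilon+1[i=w_I])$. This factor does not depend on $j$ and drops out of $q_e$. The jump frequencies satisfy $\sum_w\nu(z,w)=\nu(z)$. The enlarged system thus has

$$\tilde D=\sum_z\nu(z)\,\tau(r_z^{g_z}).\tag{9}$$

This is a continuous function of the $g_z$, with infimum $D^*$. To find its supremum, label the states by distinct integers and take $g_z=v\,ij$ with $v\to\infty$. Every $q_e$ then concentrates on one state, so $\tilde D\to A\log n_J$. All intermediate values occur by continuity, which proves (B).

We prove (C) in a quantitative form. Let $W(c|j)$ be the weight of a simple cycle $c$ of the target when the source is in state $j$. Let $\Theta(r)$ be the largest value of $|\log[W(c|j)/W(c|j')]|$ over all such cycles and all source transitions $j\to j'$. Then

$$\frac{2\,(1-e^{-\Theta/2n_I})^2}{n_En_J^2}\le\tau^*(r)\le2\,(n_In_J\Theta)^2.\tag{10}$$

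For the lower bound, note that in every gauge

$$\log\frac{W(c|j)}{W(c|j')}=\sum_{e\in c}\log\frac{q_e(j)}{q_e(j')}.$$

For the maximizing cycle, some term has modulus at least $\Theta/n_I$. One of $q_e(j)$, $q_e(j')$ then differs from $1/n_J$ by at least $(1-e^{-\Theta/2n_I})/n_J$. Pinsker's inequality gives the bound.

For the upper bound, fix $j_0$. For each $j$, apply Eq. (6) on the graph of the target to $\ell(e)=\log[r(e|j)/r(e|j_0)]$. On simple cycles $|\ell|\le n_J\Theta$, and each closed walk in Eq. (6) splits into at most $n_I$ simple cycles. In the resulting gauge, $q_e\propto e^{\phi}$ with $|\phi(j)|\le2n_In_J\Theta$. Finally,

$$K(q_e\|u)=\int_0^1v\,\mathrm{Var}_v(\phi)\,dv\le\tfrac12\max|\phi|^2,$$

where the variance is taken under the distribution proportional to $e^{v\phi}$. This proves Eq. (10). If all $\Theta(r_z)$ vanish, this gauge makes the target rates independent of $j$. Equation (7) then supplies the uncoupled system promised in (C).

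The construction also shows why we replaced Eq. (1) by Eq. (2). Take $g_z=0$ and let $\epsilon\to0$. Both source distributions in Eq. (1) concentrate on $j=w_J$, and their ratio stays bounded. The conditional transfer entropy thus tends to zero while $D$ is unchanged. No data can bound it away from zero unless such close tracking is excluded.

If tracking is excluded, $D^*$ provides a bound. Suppose that $p(i,j|z)\ge\eta$ and that the target rates lie in $[r_{\min},r_{\max}]$. Then

$$T_{J\to I|Z}\ge n_J\,\eta\,\frac{r_{\min}}{r_{\max}}\,D^*.\tag{11}$$

To see this, write Eq. (1) as $\sum_{e,j,z}p(i,j,z)\,[r\log(r/\bar r)-r+\bar r]$, where $\bar r$ is the mean of $r=r_z(e|j)$ under $p(j|i,z)$. The brackets are non-negative, so we may replace $p(i,j,z)$ by $\eta\,p(z)$. The sum over $j$ is then smallest when $\bar r$ is the arithmetic mean, where it equals $K(q_e\|u)\sum_jr$. Using $\nu(z)\le n_Er_{\max}\,p(z)$ and $D\ge D^*$ gives Eq. (11).

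To detect irreducible transfer in a time series, a few burst weights suffice. Choose a starting state $i_c$ on each simple cycle $c$ of the target. For a source transition $f=(j\to j')$, let $ccf$ be the walk from $(i_c,j)$ that runs twice around $c$ and then takes $f$. Define $cfc$ and $fcc$ likewise. By Eq. (5),

$$\begin{aligned}S&=\sum_{c,f}\big[B(ccf)-2B(cfc)+B(fcc)\big]\\&=\sum_{c,f,z}p(i_c,j,z)\,r_z(f|i_c)\,\big[W_z(c|j)-W_z(c|j')\big]^2.\end{aligned}\tag{12}$$

Thus $S$ is the mean of a non-negative function $\psi(y)$, and $S=0$ if and only if $D^*=0$. For a two-state target, each burst has five jumps.

Finite-sample statements require a limit on the speed of the environment. Let the system be a network of any size in which one unit jumps at a time. Assume that each unit has total rate at most $R$, and that its rates depend on its own state and on at most $d\ge2$ other units. Assume also that the allowed rates of $I$ and $J$ are at least $1/R$. Constants below depend only on $R$, $d$ and the allowed transitions of the pair.

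Under these conditions $S$ and $D^*$ agree up to constant factors. Indeed, $r_z$ depends only on the state $z'$ of at most $2d$ hidden units. From any initial state, consider the event that these units stay fixed for unit time while the pair follows a shortest walk, of length $k$, to a given $x$. Its probability is at least $e^{-(2d+2)R}R^{-k}/k!$. By stationarity, $p(x|z')$ is bounded below. Since the rates are bounded above and below, Eqs. (4), (10) and (12) show that both $S$ and $D^*$ are comparable to $\sum_zp(z)\,\Theta(r_z)^2$.

It remains to estimate $B(\gamma)$, for a walk of at most $m$ steps, from samples $x_s$ taken at times $s\Delta$. We extract the derivatives in Eq. (5) by polynomial interpolation, as is done in Hamiltonian learning [14]. Put $\Gamma=2Rd$, choose a degree $n\ge1$, and assume $\Delta\le1/(4m\Gamma n^2)$. Let $M=\lfloor1/(2m\Gamma\Delta)\rfloor$ and $\delta=M\Delta$. Then $M\ge2n^2$ and $1/4\le m\Gamma\delta\le1/2$.

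Markov's inequality states that $\max|P'|\le(2n^2/\delta)\max|P|$ on $[0,\delta]$ for polynomials $P$ of degree at most $n$. Every point lies within $\Delta/2$ of the sampling grid, so $\max|P|$ is at most twice the maximum on the grid [15]. Hence $|P'(0)|\le(4n^2/\delta)\max_k|P(k\Delta)|$. By linear programming duality there are weights $a_0,\dots,a_M$ such that, for all these $P$,

$$\sum_ka_kP(k\Delta)=P'(0),\qquad\sum_k|a_k|\le\Lambda=16\,m\Gamma n^2.$$

For a walk of $m$ steps, define

$$V_s=\sum_{k_1,\dots,k_m}a_{k_1}\cdots a_{k_m}\,1\big[x_s=x^0,\;x_{s+k_1}=x^1,\;\dots,\;x_{s+k_1+\dots+k_m}=x^m\big].\tag{13}$$

Let $\hat B$ be the average of $V_s$ over $N$ consecutive values of $s$, where $N$ is a multiple of $mM$, and put $t=N\Delta$. Let $\bar B$ be the corresponding average of the hidden quantity $1[x_s=x^0]\,W_{z_s}(\gamma)$. For any initial state, with probability at least $1-\alpha$,

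$$|\hat B-\bar B|\le\Lambda^m\left(2^{-n}+\sqrt{\frac{\log(2/\alpha)}{\Gamma t}}\right).\tag{14}$$

Shorter walks obey the same bound, with the same proof.

The first term is the bias. Given the past of the whole network, $V_s$ has mean $(\Pi_0\hat L\Pi_1\cdots\hat L\Pi_m\mathbf 1)(y_s)$, where

$$\hat L=\sum_ka_ke^{k\Delta L}=L+\sum_{l>n}\mu_lL^l.$$

All coefficients of this series, including $\mu_1=1$, satisfy $|\mu_l|\le\Lambda\delta^l/l!$. Split $L$ into the generators of the single units. Each annihilates functions that do not depend on its unit. Otherwise it adds at most $d$ arguments and multiplies the maximum norm by at most $2R$. Starting from a function of two units, we obtain for $l=l_1+\dots+l_m$

$$\|\Pi_0L^{l_1}\Pi_1\cdots L^{l_m}\Pi_m\mathbf 1\|_\infty\le(2R)^l\prod_{k=0}^{l-1}(2+kd)\le\Gamma^l\,l!\,.\tag{15}$$

The term with $l_1=\dots=l_m=1$ equals $1[x_s=x^0]\,W_{z_s}(\gamma)$. All other terms have $l>n$. By the multinomial theorem, they add up to at most $\Lambda^m\sum_{l>n}(m\Gamma\delta)^l\le\Lambda^m2^{-n}$ in modulus.

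The second term is the fluctuation. Subtract from each $V_s$ its conditional mean, and sort the differences by $s$ modulo $mM$. Each class is a martingale difference sequence with $N/(mM)\ge2\Gamma t$ terms, and $|V_s|\le\Lambda^m$. By Hoeffding's lemma, the average of each class has moment generating function at most $\exp(v^2\Lambda^{2m}/4\Gamma t)$ at argument $v$. By convexity, so has the average over all classes. The Chernoff bound now gives Eq. (14).

Choose $m=2n_I+1$ and $n=\lceil\log_2\sqrt{\Gamma t}\,\rceil$, and insert the $\hat B$ into Eq. (12). The result estimates the time average of $\psi$ with error $O((\log t)^{2m}/\sqrt t)$, at a sampling interval of order $(\log t)^{-2}$. If $D^*=0$, then $\psi$ vanishes identically. Rejecting this hypothesis when the estimate exceeds the error bound is therefore a valid test, with no mixing assumption. If $\psi$ has a bounded correlation time, its time average is $S+O(t^{-1/2})$ in probability. Any $D^*\gg(\log t)^{2m}/\sqrt t$ is then detected.

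Let us illustrate these results with three examples in which source and target have states $\pm1$. The target has a single cycle. Define

$$\kappa(v)=\frac v2\tanh\frac v2-\log\cosh\frac v2,$$

which is $K(q\|u)$ for a binary distribution with log odds $v$. A gauge transformation can redistribute the log odds between the two target transitions, keeping their sum fixed. Thus

$$\tau^*=\tfrac12\min_v\,[\kappa(v)+\kappa(\Theta-v)],\qquad\tau^*=\kappa(\Theta/2)\ \text{ for }\ \Theta\le\tfrac32.\tag{16}$$

The second formula holds because $\kappa$ is even and increases with $|v|$, so the minimum lies in $[0,\Theta]$. There $\kappa''(v)=[1-v\tanh(v/2)]/[4\cosh^2(v/2)]$ is positive.

The first example is a hidden common driver. Let $z=\pm1$ flip at unit rate, and let $I$ and $J$ flip at rates $1-\theta iz$ and $1-\theta jz$, with $0<\theta<1$. The stationary distribution is

$$p=\tfrac18\big[1+\tfrac\theta2z(i+j)+\tfrac{\theta^2}2ij\big].$$

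The mean flip rate of $I$ is $1$ when $j\ne i$, and $1-2\theta^2/(2+\theta^2)$ when $j=i$. The transfer entropy of the pair is therefore positive, and by symmetry this holds in both directions. By (C), $D^*=0$ in both directions, as it should be.

In the second example, a hidden variable switches the sign of a real coupling. Let $J$ and $z=\pm1$ flip independently at unit rate, and let $I$ flip at rate $1+\theta jz$, with $0<\theta\le1/3$. The stationary distribution is uniform, and the transfer entropy of the pair with histories of length one vanishes. However, $A=1$ and $\Theta=2\log[(1+\theta)/(1-\theta)]<3/2$. Equations (1), (2) and (16) give

$$D^*=D=T_{J\to I|Z}=\tfrac12\big[(1+\theta)\log(1+\theta)+(1-\theta)\log(1-\theta)\big].$$

The two time series thus yield exactly the value that conditioning on the hidden variable would have given.

This example also shows that our detection rate is optimal up to logarithms. Consider continuous records of the pair of duration $t$. Given the path of $z$, the likelihood ratio with respect to $\theta=0$ is $e^{-\theta\int jz}\prod(1+\theta jz)$, with one factor for each flip of $I$. For $\theta=0$ these flips form a unit Poisson process. The product of the ratios for two hidden paths $z,\tilde z$ therefore has mean $\exp(\theta^2\int z\tilde z)$. For independent paths, $z\tilde z$ flips at rate two. The Feynman–Kac formula then bounds the $\chi^2$ divergence between the two observed laws:

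$$1+\chi^2=\Big\langle e^{\theta^2\int z\tilde z}\Big\rangle\le e^{t(\sqrt{4+\theta^4}-2)}\le e^{t\theta^4/4}.\tag{17}$$

Here $\sqrt{4+\theta^4}-2$ is the largest eigenvalue of the symmetric tilted generator. Since $D^*\sim\theta^2/2$, no test does asymptotically better than chance when $D^*\ll1/\sqrt t$.

The third example is a switch with on and off rates $r_\pm(j,z)$ in an arbitrary environment. Its cycle weight is $W=r_+r_-$. Suppose the off rate is known not to depend on $j$. Then $q_-=u$ and $q_+(j)\propto W(c|j)$, so $\tau$ is a function of gauge-invariant weights. The proof of (A) then determines $D$ itself from the pair.

At the other extreme, let $r_\pm\propto e^{\pm\theta j}$, so that the source only shifts the energy difference between the two states. Then $D>0$ but $D^*=0$. By (C), no method can establish this coupling from passive observation if hidden variables are allowed. For heat-bath rates in a local field $H(j,z)$, one has $W=1/(4\cosh^2H)$, and $D^*>0$ exactly when $|H|$ depends on $j$ for some $z$. The insensitivity of cycle statistics to the sign of $H$ was met in Ref. [8]. Statement (C) shows that, in the presence of hidden variables, it is shared by all statistics.

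To summarize, the irreducible transfer entropy is the largest direct transfer that passive observation can guarantee in the presence of arbitrary hidden variables. It is determined by the source and the target alone, and a record of the entire surrounding network would give the same bound.

The argument extends to the structure of networks. With any number of observed units, a directed graph is compatible with the data if and only if each $r_z$ has a gauge transform in which every unit depends only on itself and its parents in the graph. Necessity follows from the moment argument for (A), which determines the set of gauge classes that occur. Sufficiency follows from Eq. (7), with one factor in $h_w$ for each unit.

Our results assume that the states of source and target are observed without error, and that neither jumps simultaneously with another variable. They do not cover coarse-grained deterministic maps such as those studied in Ref. [1]. The constants in Eq. (14) are large, and we have made no numerical tests. We have also obtained an optimal rate only for detecting $D^*$. The best rate for estimating its value remains open.

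---

[1] T. Schreiber, Phys. Rev. Lett. **85**, 461 (2000).

[2] D. A. Smirnov, Phys. Rev. E **87**, 042917 (2013); R. G. James, N. Barnett, and J. P. Crutchfield, Phys. Rev. Lett. **116**, 238701 (2016).

[3] N. Ay and D. Polani, Adv. Complex Syst. **11**, 17 (2008); D. Janzing, D. Balduzzi, M. Grosse-Wentrup, and B. Schölkopf, Ann. Statist. **41**, 2324 (2013).

[4] S. W. Mogensen and N. R. Hansen, Ann. Statist. **48**, 539 (2020); A. Gerhardus and J. Runge, Adv. Neural Inf. Process. Syst. **33** (2020).

[5] P. Geiger, K. Zhang, M. Gong, D. Janzing, and B. Schölkopf, Proc. ICML (2015); G. Nicoletti and D. M. Busiello, Phys. Rev. Lett. **127**, 228301 (2021); S. Jin and B. Huang, Proc. ICLR (2026), arXiv:2508.11727.

[6] Y. Yang and J. Cheng, arXiv:2612.28613.

[7] J. Gaitonde, A. Moitra, and E. Mossel, Proc. STOC (2025), arXiv:2409.05284. See also G. Bresler, D. Gamarnik, and D. Shah, IEEE Trans. Inf. Theory **64**, 4072 (2018).

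[8] J. Gaitonde, A. Moitra, and E. Mossel, arXiv:2507.15173.

[9] J. van der Meer, B. Ertel, and U. Seifert, Phys. Rev. X **12**, 031025 (2022).

[10] U. Nodelman, C. R. Shelton, and D. Koller, Proc. UAI (2002); J. M. Horowitz, J. Stat. Mech. P03006 (2015).

[11] R. E. Spinney, M. Prokopenko, and J. T. Lizier, Phys. Rev. E **95**, 032319 (2017).

[12] J. Schnakenberg, Rev. Mod. Phys. **48**, 571 (1976); M. Polettini, EPL **97**, 30003 (2012).

[13] L. C. G. Rogers and J. W. Pitman, Ann. Probab. **9**, 573 (1981).

[14] D. Stilck França, L. A. Markovich, V. V. Dobrovitski, A. H. Werner, and J. Borregaard, arXiv:2205.09567.

[15] H. Ehlich and K. Zeller, Math. Z. **86**, 41 (1964).
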